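\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The fluctuation theorem for the forced Lorentz gas]
{An elementary proof of the fluctuation theorem for the Lorentz gas under small forces}
\author{Claude}
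\date{Autonomous unpublished manuscript}

\begin{abstract}
Demers, Rey-Bellet and Zhang proved that the entropy production of a finite horizon Lorentz gas
under small reversible forces has an analytic logarithmic moment generating function with the
Gallavotti--Cohen symmetry. We give a proof that uses no spectral theory. A single coupling step
yields a contraction inequality for averages over unstable curves. An induction on time then shows
that the finite-time generating functions have no zeros in a large disk, and Vitali's theorem gives
analyticity. The inputs are the standard geometric estimates for the forced map and
equidistribution for the unforced one.
\end{abstract}

\maketitle

\section{Introduction}

The periodic Lorentz gas describes a point particle bouncing among convex scatterers on the torus.
Its collision map preserves a smooth measure $\mu_0$. A small thermostatted force usually destroys
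this invariance, and the system settles into a singular steady state $\mu_\bE$. This state was
constructed for a constant field in \cite{CELS} and for more general forces in
\cite{Ch01,Ch08,Z,DZ2,CZZ}.

The fluctuation theorem of Gallavotti and Cohen \cite{GC} compares the steady state probabilities of
opposite values of the entropy production. For the forced Lorentz gas it is due to Demers,
Rey-Bellet and Zhang \cite{DRZ}. Following \cite{JPR}, they show that $\mu_0$ and $\mu_\bE$ have
the same logarithmic moment generating function, whose symmetry is easy to see for $\mu_0$. They
compare the two measures through a spectral gap for weighted transfer operators on the anisotropic
Banach spaces of \cite{DZ1,DZ2,DZ3}. This takes three Lasota--Yorke estimates, a compact embedding,
a multiplier theorem, and both Keller--Liverani and analytic perturbation theory. A martingale
argument then settles strict convexity.

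We keep the reduction to $\mu_0$ and replace the rest. For a bounded function $\psi$, let $[\psi]$
measure how much its averages over unstable curves differ from one another, and let $D(\psi)$
measure how much its integrals change under stable holonomy. We prove that
\begin{equation}\label{eq:intro}
[\psi\circ T^N]\le\gamma[\psi]+D(\psi)
\end{equation}
for some $N$ and some $\gamma<1$. Applied to $f\circ T^n$, this produces the steady state and its
exponential mixing. Applied to the exponential of a Birkhoff sum, it shows that all averages of
that function stay close to one nonzero number. The theorem follows from these two facts.

Inequality \eqref{eq:intro} comes from coupling, a method introduced in this setting by Young
\cite{Y} and developed for billiards by Chernov and Dolgopyat \cite{CD,CM,Ch08,CZ}. Our use of it
is short for two reasons. We work only with mixtures of \emph{uniform} measures on curves, so no
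class of densities has to be kept invariant. We also charge a curve $W$ the cost $|W|^{-p}$, with
$p$ small, in place of the usual $|W|^{-1}$. What remains of a curve after a Cantor set has been
coupled then has finite cost at once. So there are no recovery times to track, and one step
suffices.

Several other ingredients are borrowed. The seminorm $[\,\cdot\,]$ and the two cases in the proof of
\eqref{eq:intro} come from Hairer and Mattingly's proof of Harris' theorem \cite{HM}. Fractional
powers of $|W|$ appear in the norms of \cite{DZ1}, and our cost resembles the atomic norms of
\cite{AS}. Excluding zeros by an induction on ratios is Dobrushin's method \cite{Do}, and deducing
analyticity from the absence of zeros goes back to Yang and Lee \cite{YL}. Among recent works, the
closest are the real and complex cone methods of Demers and Liverani, surveyed in \cite{DL}, and
Canestrari's coupling for billiards with holes \cite{Ca}.

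Section~\ref{sec:results} describes the model and states the results, and Section~\ref{sec:geom}
lists the facts that we quote. Section~\ref{sec:norms} introduces the cost and its dual norm.
Section~\ref{sec:contr} proves \eqref{eq:intro} and its two applications, and
Section~\ref{sec:proof} deduces the theorems. Appendix~\ref{app}, which is not needed for the
proofs, shows that one expansion in \cite{DRZ} requires a hypothesis left implicit there.

\subsection{Entropy production and time reversal}

Write $JT$ for the Jacobian of an invertible map $T$ with respect to $\mu_0$, and
$S_nf=\sum_{j<n}f\circ T^j$. The entropy production is $s=-\log JT$, so that
$e^{-aS_ns}=(JT^n)^a$. We need the transient fluctuation relation of Evans and Searles
\cite{ES,JPR} in a form that allows the time reversal to distort $\mu_0$.

\begin{proposition}\label{prop:transient}
Suppose that $\cR$ is an involution with $\cR T\cR=T^{-1}$, and that $\log JT$ and $\log J\cR$ are
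bounded. For each real $a$, the ratio of $\mu_0((JT^n)^a)$ to $\mu_0((JT^n)^{1-a})$ is bounded
away from $0$ and $\infty$, uniformly in $n$.
\end{proposition}

\begin{proof}
Changing variables by $T^n$ gives $\mu_0((JT^n)^a)=\mu_0((JT^{-n})^{1-a})$. By the chain rule,
$JT^{-n}$ equals $JT^n\circ\cR$ up to two factors of $J\cR$. Now change variables by $\cR$.
\end{proof}

\section{Description of the Model and Main Results}\label{sec:results}

Fix a finite horizon table on $\mathbb T^2$ whose scatterers are disjoint and have $C^3$ boundaries
of positive curvature. The collision space $M$ is a finite union of cylinders, with arclength
coordinate $r$ and angle $\vf\in[-\pi/2,\pi/2]$. The unforced collision map $T_0$ preserves the
probability measure $d\mu_0=\mathrm{const}\cdot\cos\vf\,dr\,d\vf$.

\subsection{Assumptions}

A force $\bF(\mathbf q,\mathbf p)$ acts during the flight, and a twist $\bG\colon M\to M$ follows
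each reflection. Both are $C^2$ and independent of time. For $\bE=(\bF,\bG)$ the collision map is
$T=T_\bE=\bG\circ T_\bF$. The assumptions are those of \cite{DRZ}, with fixed constants
$\tau_*,C_0>0$ and $\alpha_0>1/3$.

\begin{itemize}
\item[\textbf{(A1)}] The motion takes place on a compact level surface of a smooth integral, on
which the speed is a positive function of position and direction.
\item[\textbf{(A2)}] The times between collisions lie in $[\tau_*,\tau_*^{-1}]$.
\item[\textbf{(A3)}] The $C^1$ norms of $\bF$ and $\bG-\mathrm{Id}$ are less than $\ve$, and the
$C^{1+\alpha_0}$ norms of $\bF$ and $\bG$ are at most $C_0$.
\item[\textbf{(A4)}] The flow is time-reversible, and $\bG$ fixes each point of $\partial M$.
\end{itemize}

Let $\cF$ be the family of these maps, $T_0$ included, with $\ve$ below a small threshold. With
$\cI(r,\vf)=(r,-\vf)$, reversibility means that $\cI T_\bF\cI=T_\bF^{-1}$ and
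$\cI\bG\cI=\bG^{-1}$ \cite[Sections 3 and 4]{CZZ}. Hence $\cR=\bG\circ\cI$ is an involution with
$\cR T\cR=T^{-1}$, and Proposition~\ref{prop:transient} applies.

\subsection{Statement of results}

By an SRB measure we mean an ergodic invariant probability measure whose basin has positive
$\mu_0$ measure. Put $H=(JT-1)/\ve$. Let $\sigma_\bE^2$ be the asymptotic variance of $s$ for
$(T,\mu_\bE)$, and $\sigma_H^2$ that of $H$ for $(T_0,\mu_0)$. The following are Theorems 2.4 and
2.6 of \cite{DRZ}.

\begin{theorem}\label{thm:main}
For every $a_0>0$ there is $\ve_1>0$ such that the following hold for all $T\in\cF$ with
$\ve\le\ve_1$.
\begin{enumerate}
\item $T$ has a unique SRB measure $\mu_\bE$. It is mixing, and its basin has full $\mu_0$ measure.
\item The limits
\[
e_\bE(a)=\lim_{n\to\infty}\frac1n\log\mu_\bE\big((JT^n)^a\big)
=\lim_{n\to\infty}\frac1n\log\mu_0\big((JT^n)^a\big)
\]
exist, agree and are analytic on the complex disk $|a|\le1+a_0$. Moreover
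$e_\bE(a)=e_\bE(1-a)$ for $a\in[-a_0,1+a_0]$.
\item $e_\bE$ is strictly convex on this interval if and only if $\log JT$ is not a coboundary in
$L^2(\mu_\bE)$. In that case $\mu_\bE$ is singular with respect to $\mu_0$, and
\[
0>e_\bE'(0)=\mu_\bE(\log JT)=\ve\mu_0(H)+o(\ve),\qquad 0<e_\bE''(0)=\sigma_\bE^2 .
\]
\item As $\ve\to0$ with $H$ bounded in some piecewise H\"older norm,
$\sigma_\bE^2=\ve^2\sigma_H^2+o(\ve^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:GC}
For the same maps and every $z\in[e_\bE'(-a_0),e_\bE'(1+a_0)]$,
\[
\lim_{\delta\to0}\lim_{n\to\infty}\frac1n\log
\frac{\mu_\bE(|S_ns/n-z|\le\delta)}{\mu_\bE(|S_ns/n+z|\le\delta)}=z .
\]
\end{theorem}

\begin{remark}
The function $H$ depends on $\bE$, and the bound on it in (4) is not stated in \cite{DRZ}. It
holds, for example, for a fixed thermostatted electric field scaled by $\ve$. Some such condition
is necessary: Appendix~\ref{app} gives forces satisfying (A1)--(A4) for which the expansion is
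false. Items (1)--(3) hold uniformly without it. The spectral gap theorem that serves as the tool
in \cite{DRZ} is neither used nor reproved here.
\end{remark}

\section{Geometric Framework}\label{sec:geom}

\subsection{Uniform properties of the maps}

Constants $C$ and $\theta\in(0,1)$ are uniform over $\cF$, and $C$ may change from line to line.
We write $m$ for arclength, $|W|$ for the length of a curve $W$, and $\ell_W=m|_W/|W|$. The
Jacobian of $T^n$ along $W$ is $J_WT^n$. The lines $|\vf|=\pi/2-k^{-2}$, $k\ge k_0$, cut $M$ into
the usual homogeneity strips $\bH_0$ and $\bH_{\pm k}$. A curve is \emph{homogeneous} if it lies in
one open strip. The singularity set of $T$ is $\cS^T=\partial M\cup T^{-1}\partial M$.

\smallskip\noindent\textbf{(P1) Hyperbolicity.}
Unstable curves have slopes $d\vf/dr$ in a fixed compact interval of positive numbers, and stable
curves in a fixed compact interval of negative numbers. Where it is smooth, $T^n$ preserves
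unstable curves and expands them by at least $C^{-1}\theta^{-n}$. The same holds for $T^{-n}$ and
stable curves. Let $\cW$ be the class of homogeneous unstable curves with curvature below a
suitable fixed bound. Their lengths are bounded, and the homogeneous components of $TW$ belong to
$\cW$ whenever $W$ does.

\smallskip
Let $\cP_n(W)$ be the partition of $W\in\cW$, up to countably many points, into maximal arcs $V$
such that $T^j$ is smooth on $V$ and $T^jV\in\cW$ for all $j\le n$. We call the curves $T^nV$ the
\emph{components} of $T^nW$.

\smallskip\noindent\textbf{(P2) Singularities.}
The set $\cS^T\setminus\partial M$ consists of a bounded number of decreasing curves. Each of them
continues within $\cS^T$ to a decreasing curve joining the two boundary circles of its cylinder.
An unstable vector that $T$ sends into $\bH_{\pm k}$ is expanded by at least $k^2/C$.

\smallskip\noindent\textbf{(P3) Distortion and growth.}
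On each component of $T^nW$, the function $\log J_WT^n\circ T^{-n}$ is $\frac13$-H\"older with
constant $C$. Moreover
\[
\sum_{V\in\cP_n(W)}\frac{|V|}{|T^nV|}\le C(\theta^n+|W|).
\]

\noindent\textbf{(P4) Stable manifolds.}
A stable manifold is a curve whose images under $T^n$, $n\ge0$, are all homogeneous stable curves.
Distinct maximal stable manifolds are disjoint. Let $r^s(x)$ be the distance from $x$ to the nearer
end of its maximal stable manifold, or $0$ if it has none. If $T^nx$ is at distance at least
$C\theta^nt$ from $\cS^T$ and from the strip boundaries for every $n\ge0$, then $r^s(x)\ge t$.

\smallskip\noindent\textbf{(P5) Holonomy.}
Let $U,U'\in\cW$ be disjoint curves in a disk of small fixed radius $\delta_0$. Let $K$ be the set
of points of $U$ whose stable manifolds meet $U'$. Sliding along these manifolds defines the
\emph{holonomy} $h\colon K\to U'$. It is absolutely continuous, and its arclength Jacobian $Jh$
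satisfies $|\log Jh|\le C$. On $V\cap K$, for $V\in\cP_n(U)$, the oscillation of $\log Jh$ is at
most $C\theta^n$.

\smallskip\noindent\textbf{(P6) Small forces.}
We have $|JT-1|\le C\ve$, and $JT$ is $\frac16$-H\"older with constant $C$ on each component of
$M\setminus\cS^T$. A compact subset of $M\setminus\cS^{T_0}$ avoids $\cS^T$ for small $\ve$, and on
it $T\to T_0$ uniformly as $\ve\to0$.

\smallskip\noindent\textbf{(P7) Equidistribution without forces.}
For Lipschitz $f$ and $l_0>0$, we have $\ell_W(f\circ T_0^n)\to\mu_0(f)$ uniformly over $W\in\cW$
with $|W|\ge l_0$.

\smallskip
For $T_0$, properties (P1)--(P5) are in \cite[Chapters 4 and 5]{CM}; see in particular
Propositions 4.47 and 5.48 and Theorems 5.42 and 5.52. Their uniform versions for $T_\bF$ are in
\cite{Ch01,Ch08}. A twist does not change $\cS^T$. By \cite[Theorem 2.10]{DZ2} it preserves the
cone, curvature, distortion and one-step expansion estimates, some of which are written there in
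the reverse direction of time. The growth bound is the iterated one-step expansion \cite{CZ}, and
(P4) is the graph transform. In (P5), $Jh$ is the limit of $J_UT^n/(J_{U'}T^n\circ h)$ by the
Anosov--Sinai formula \cite{KS,CM}. The comparison of Jacobians on nearby curves in \cite{DZ2}
makes this convergence uniformly exponential, and the oscillation bound is the distortion bound at
time $n/2$.

The first part of (P6) is read off from \cite[Lemmas 3.2 and 4.2]{CZZ}, which give
$JT=(J\bG\circ T_\bF)\exp\int\kappa'$. Here the integral is along the flight, and $\kappa'$ is the
derivative of its curvature with respect to the direction of motion. One uses (A3) and the
piecewise $\frac12$-H\"older continuity of $T_\bF$ and of the flight time. The second part of (P6)
is continuous dependence for differential equations. Finally, (P7) follows from
\cite[Theorem 7.31]{CM}. It is the only mixing property that we assume.

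\subsection{Some consequences}

By (P3), if a set $X$ meets each component of $T^nW$ in length at most $t$, then
\begin{equation}\label{eq:small}
m(W\cap T^{-n}X)\le Ct(\theta^n+|W|).
\end{equation}
The $t$-neighborhood of $\cS^T$ and of the strip boundaries meets any curve of $\cW$ in length at
most $Ct$. Summing \eqref{eq:small} over time and using (P4), we get
\begin{equation}\label{eq:rs}
m\{x\in W: r^s(T^nx)\le t\}\le Ct(\theta^n+|W|).
\end{equation}
By (P2), the sum of $(\inf_VJ_WT)^{-2/3}$ over $V\in\cP_1(W)$ is at most $C\sum k^{-4/3}<\infty$.
Since components have bounded length, the chain rule gives a constant $L$ such that
\begin{equation}\label{eq:complexity}
\sum_{V\in\cP_n(W)}|V|^{2/3}\le L^{n+1}.
\end{equation}
We also need the familiar fact that a rectangle with stable sides is cut only when its base is.

\begin{lemma}\label{lem:rect}
Let $h\colon K\to U'$ be a holonomy, and let $x,y\in K$ lie in one element of $\cP_n(U)$. Then
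$hx$ and $hy$ lie in one element of $\cP_n(U')$. Every $w\in U$ between $x$ and $y$ with
$r^s(T^nw)>C\theta^n$ belongs to $K$.
\end{lemma}

\begin{proof}
Let $R$ be the closed quadrilateral bounded by $U$, $U'$ and the stable manifolds of $x$ and $y$.
We claim that for $j\le n$ the map $T^j$ is smooth on $R$ and $T^jR$ lies in one strip. This is
clear for $j=0$. Assume it for some $j<n$, and work in the universal cover. The three sides of
$T^jR$ that do not come from $U'$ avoid $\cS^T$. So they lie on one side of each continued curve in
(P2). The fourth side is increasing and has both ends on that side, so it lies there too. Thus
$T^jR$ avoids $\cS^T$. The same argument with horizontal lines puts $T^{j+1}R$ in one strip. This
proves the claim and the first assertion.

Stable curves in $R$ have bounded length, so those in $T^nR$ have length at most $C\theta^n$. The
stable manifold of $T^nw$ therefore crosses $T^nR$. The crossing arc pulls back to a stable
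manifold from $w$ to another point of $\partial R$. This point is not on $U$, by monotonicity, and
not on a stable side, by (P4). So it is on $U'$.
\end{proof}

\section{Definition of the Norms}\label{sec:norms}

Fix $0<\alpha\le1/24$ and put $\vartheta=\theta^{\alpha/2}$. Choose $p\in(0,\alpha)$ so small that
\begin{equation}\label{eq:p}
\vartheta^{1-3p}L^{3p}<1 .
\end{equation}
Let $\cH_T$ be the space of complex functions that are $\alpha$-H\"older on the components of
$M\setminus\cS^T$. Its norm $|f|_\alpha$ is the supremum plus the H\"older constant. Let $\cH$ be
the union of the spaces $\cH_{T'}$ over $T'\in\cF$.

The \emph{cost} of a finite measure $\nu$ is
\[
Z(\nu)=\inf\Big\{\sum_ic_i|W_i|^{-p}:\ \nu=\sum_ic_i\ell_{W_i},\ c_i\ge0,\ W_i\in\cW\Big\}.
\]
The sums are countable, and $Z(\nu)=\infty$ if there is no such representation. The cost is
positively homogeneous and countably subadditive. For a bounded Borel function $\psi$ put
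\[
\|\psi\|=\sup_{W\in\cW}|W|^p\,|\ell_W(\psi)|,\qquad\text{so that}\qquad
|\nu(\psi)|\le Z(\nu)\|\psi\| .
\]

\subsection{H\"older densities}

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item[(a)] If $\rho\ge0$ is $\alpha$-H\"older on $W\in\cW$, then
$Z(\rho\,\ell_W)\le C|\rho|_{C^\alpha(W)}|W|^{-p}$.
\item[(b)] There is $C_1$ such that, for real $f\in\cH_T$ with $|f|_\alpha\le1$,
\[
Z\big(T^n_*(e^{S_nf}\nu)\big)\le C_1e^{n|f|_\alpha}\big(\theta^{pn}Z(\nu)+\nu(1)\big).
\]
\item[(c)] For all $n\ge0$ and $f\in\cH$,
\[
\|\psi\circ T^n\|\le C\|\psi\|,\qquad \|f\psi\|\le C|f|_\alpha\|\psi\|,\qquad
|\mu_0(\psi)|\le C\|\psi\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut $W$ into $2^k$ equal arcs, and let $\rho_k$ equal the infimum of $\rho$ on each of them.
Put $\rho_{-1}=0$. Then $\rho=\sum_k(\rho_k-\rho_{k-1})$ and
$0\le\rho_k-\rho_{k-1}\le C2^{-k\alpha}|\rho|_{C^\alpha}$. The $k$th term costs at most
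$C2^{-k\alpha}|\rho|_{C^\alpha}\,2^{kp}|W|^{-p}$, which is summable because $p<\alpha$.

(b) It suffices to take $\nu=\ell_W$. By (P1) and (P3), the logarithm of the density of the image
measure is uniformly $\alpha$-H\"older on each component $T^nV$. So the $C^\alpha$ norm of this
density is at most $C$ times its mean. By (a), the component costs at most
$Ce^{n|f|_\alpha}\frac{|V|}{|W|}|T^nV|^{-p}$. Jensen's inequality and (P3) give
\[
\sum_V\frac{|V|}{|W|}\,|T^nV|^{-p}\le\Big(\sum_V\frac{|V|}{|W|\,|T^nV|}\Big)^p
\le C(\theta^{pn}|W|^{-p}+1).
\]

(c) The first bound follows from (b) with $f=0$. For the second, cut $W$ at the boundedly many
discontinuities of $f$, write $f$ as a combination of four nonnegative functions, and use (a). For
the third, foliate $M$ by unstable lines of one fixed slope. A line meets each strip in a segment
$I$ with $|\int_I\psi\cos\vf\,dm|\le C|I|^{1-p}\|\psi\|$. These bounds are summable, since
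$|I|\le Ck^{-3}$ in $\bH_{\pm k}$.
\end{proof}

\subsection{Densities on Cantor sets}

Let $K\subset U$ be the domain of a holonomy. For a function $u$ on $K$, let $|u|_K$ be the least
number such that $|u|\le|u|_K$ and such that $u$ oscillates by at most $|u|_K\vartheta^n$ on
$V\cap K$, for all $n$ and all $V\in\cP_n(U)$. The next lemma is the reason for taking $p$ small.

\begin{lemma}\label{lem:cantor}
If $0\le u\le1$, then $Z(m|_U-u\,m|_K)\le C(1+|u|_K)$. For every complex $u$,
\begin{equation}\label{eq:cantor}
\Big|\int_Ku\psi\,dm\Big|\le C|u|_K\|\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
For $V\in\cP_n(U)$ let $\hat V$ be the smallest arc containing $V\cap K$. Let $u_n$ equal
$\sup_{V\cap K}u$ on each $\hat V$, and $0$ elsewhere on $U$. Put $u_{-1}=1$. The sequence $u_n$
decreases, and $u_n\ge u1_K$. By Lemma~\ref{lem:rect} and \eqref{eq:rs}, the set
$\bigcup_V\hat V\setminus K$ has length at most $C\theta^n$. Hence
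\[
\int_U(u_n-u1_K)\,dm\le C(1+|u|_K)\vartheta^n ,
\]
and $1-u1_K=\sum_{n\ge0}(u_{n-1}-u_n)$ almost everywhere.

Write $u_{n-1}-u_n=\sum_Ic_I1_I$, with $0\le c_I\le1$ and at most five arcs $I$ in each
$V\in\cP_n(U)$. By H\"older's inequality and \eqref{eq:complexity}, this term costs at most
\[
\sum_Ic_I|I|^{1-p}\le\Big(\sum_Ic_I|I|\Big)^{1-3p}\Big(\sum_I|I|^{2/3}\Big)^{3p}
\le C(1+|u|_K)\big(\vartheta^{1-3p}L^{3p}\big)^n .
\]
Summing with \eqref{eq:p} proves the first claim. Since $Z(m|_U)\le C$, we obtain
\eqref{eq:cantor} for $u\ge0$ with $|u|_K\le1$. The general case follows by scaling and splitting
$u$ into four such functions.
\end{proof}

\section{The Contraction Inequality}\label{sec:contr}

For a constant $\beta>0$ chosen below, define
\[
[\psi]=\sup_{W,W'\in\cW}\frac{|\ell_W(\psi)-\ell_{W'}(\psi)|}{2+\beta|W|^{-p}+\beta|W'|^{-p}},
\qquad
D(\psi)=\sup_h\Big|\int_K(\psi\circ h-\psi)\,dm\Big| ,
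\]
where $h$ ranges over all holonomies. Clearly $[\psi]\le\|\psi\|/\beta$. If $\nu$ and $\nu'$ have
equal mass, then pairing the curves of two representations independently gives
\begin{equation}\label{eq:pair}
|\nu(\psi)-\nu'(\psi)|\le\big(2\nu(1)+\beta Z(\nu)+\beta Z(\nu')\big)[\psi].
\end{equation}

\begin{proposition}\label{prop:contr}
There are $N\ge1$, $\beta>0$ and $\gamma<1$ such that $C_1\theta^{pN}\le1/8$ and
\[
[\psi\circ T^N]\le\gamma[\psi]+D(\psi)
\]
for all $T\in\cF$ with $\ve$ small enough and all bounded Borel functions $\psi$.
\end{proposition}

The proof uses the following coupling step.

\begin{lemma}\label{lem:couple}
Let $l_0>0$. For each large $N$ there are $\xi,B>0$ with the following property, for all small
$\ve$. If $W,W'\in\cW$ have length at least $l_0$, then there are a holonomy $h$ with domain $K$
and a number $c\in(0,1]$ such that $\omega=c\,m|_K$ satisfies
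\[
\omega(1)\ge\xi,\qquad Z(T^N_*\ell_W-\omega)\le B,\qquad Z(T^N_*\ell_{W'}-h_*\omega)\le B .
\]
\end{lemma}

\begin{proof}
Put $\nu=T^N_*\ell_W$ and $\nu'=T^N_*\ell_{W'}$, and assume $\theta^N\le l_0$. Call a point $x$ of
$T^NW$ \emph{good} if
\begin{itemize}
\item[(i)] $r^s(x)>l$, and $x$ is farther than $l$ from the ends of its component;
\item[(ii)] its component has $\nu$-mass at least $b$.
\end{itemize}
Define the good points of $T^NW'$ in the same way. We choose the constants in the following order.

By \eqref{eq:small} and \eqref{eq:rs}, there is $l<\delta_0/2$, independent of $N$, such that (i)
fails on mass at most $1/40$ for each of $\nu$ and $\nu'$. Partition $M$ into finitely many
coordinate rectangles $Q$ of diameter much smaller than $l$. Then a stable and an unstable curve
must cross if each extends a distance $l$ on both sides of a point of the same $Q$. Split each $Q$
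into four rectangles of equal $\mu_0$ measure. Let $Q^+$ and $Q^-$ be the interiors of the upper
left one and the lower right one.

Choose Lipschitz functions $0\le f_Q^\pm\le1_{Q^\pm}$ with $\mu_0(f_Q^\pm)>\mu_0(Q)/5$. By (P7), for
large $N$ the averages of $f_Q^\pm\circ T_0^N$ over $W$ and $W'$ exceed $\mu_0(Q)/5$ by a fixed
margin. Fix such an $N$. The points of $W$ or $W'$ whose $T_0$-orbit comes within $t$ of
$\cS^{T_0}$ before time $N$ have length at most $CNt$, by \eqref{eq:small}. On the remaining points
$T^N\to T_0^N$ uniformly, by (P6). So for small $\ve$,
\[
\nu(Q^+)\ge\mu_0(Q)/5\quad\text{and}\quad\nu'(Q^-)\ge\mu_0(Q)/5\qquad\text{for every }Q.
\]
Finally, by \eqref{eq:complexity}, (ii) fails on mass at most $b^{1/3}l_0^{-2/3}L^{N+1}$. Choose
$b$ to make this at most $1/40$.

The bad points of $\nu$ and $\nu'$ have total mass at most $1/10$. So some $Q$ contains bad mass at
most $\mu_0(Q)/10$. The good points of $\nu$ in $Q^+$ then have mass at least $\mu_0(Q)/10$, and so
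do those of $\nu'$ in $Q^-$. At most $1/b$ components satisfy (ii). Hence one component $Y$ of
$T^NW$ carries good mass at least $b\mu_0(Q)/10$ in $Q^+$.

Let $U=Y\cap Q^+$. Let $U'$ be the arc of $T^NW'$ of length $2l$ centered at a good point of $Q^-$.
Being increasing, $U'$ misses $Q^+$, so there is a holonomy $h\colon K\to U'$ from $U$. Its domain
contains all good points of $U$. On a component with a good point, the density of $\nu$ or $\nu'$
is at least $c_1=b/C$ and has $C^\alpha$ norm at most $C/l$. In particular $m(K)$ has a uniform
positive lower bound.

By (P5) we can fix a uniform $c\le c_1\le1$ such that $cJ(h^{-1})\le c_1$. Write
\[
\nu-\omega=(\nu-c_1m|_U)+(c_1m|_U-c\,m|_K).
\]
The second term has bounded cost by Lemma~\ref{lem:cantor}. So does the first: apply
Lemma~\ref{lem:cost}(a) to the at most three arcs into which $U$ divides $Y$, and treat the other
components as in the proof of Lemma~\ref{lem:cost}(b). The same argument on $U'$ applies to
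$\nu'-h_*\omega$, because $h_*\omega$ has density $cJ(h^{-1})$ on $hK$ and
$|J(h^{-1})|_{hK}\le C$ by (P5).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Apply Lemma~\ref{lem:couple} with $l_0=(8C_1)^{-1/p}$ and with $N$ so large that
$C_1\theta^{pN}\le1/8$. Set $\beta=\xi/(2B)$. Given $W,W'\in\cW$, put $\nu=T^N_*\ell_W$,
$\nu'=T^N_*\ell_{W'}$ and $v=|W|^{-p}+|W'|^{-p}$.

If $v\ge8C_1$, then $Z(\nu)+Z(\nu')\le v/8+2C_1\le v/2$ by Lemma~\ref{lem:cost}(b). So
\eqref{eq:pair} gives
\[
|\nu(\psi)-\nu'(\psi)|\le(2+\beta v/2)[\psi]
\le\frac{2+4\beta C_1}{2+8\beta C_1}\,(2+\beta v)[\psi].
\]
If $v<8C_1$, then both curves are longer than $l_0$. Applying \eqref{eq:pair} to $\nu-\omega$ and
$\nu'-h_*\omega$ gives
\[
|\nu(\psi)-\nu'(\psi)|\le(2-2\xi+2\beta B)[\psi]+D(\psi)=(2-\xi)[\psi]+D(\psi).
\]
In both cases, divide by $2+\beta v$.
\end{proof}

From now on $\ve$ is small enough for Proposition~\ref{prop:contr}, and $C$ may depend on $N$,
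$\beta$ and $\gamma$. We fix one reference curve $W_0\in\cW$.

\subsection{The steady state}

\begin{proposition}\label{prop:srb}
The measures $\mu_k=T^k_*\mu_0$ converge weakly to a measure $\mu=\mu_\bE$ that satisfies
Theorem~\ref{thm:main}(1), and $\mu\to\mu_0$ weakly as $\ve\to0$. Finite products of functions
$f\circ T^j$ with $f\in\cH$ and $j\ge0$ are continuous $\mu$-almost everywhere. Every bounded
$\psi$ with this continuity property satisfies
\begin{equation}\label{eq:mu}
|\mu(\psi)|\le C\|\psi\|,\qquad\|\psi-\mu(\psi)\|\le C[\psi].
\end{equation}
There is a uniform $\lambda<1$ such that, for $f_1,f\in\cH$,
\begin{equation}\label{eq:decay}
|\mu(f_1\cdot f\circ T^n)-\mu(f_1)\mu(f)|\le C|f_1|_\alpha|f|_\alpha\lambda^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\cH_{T'}$. For any holonomy, $|f(T^nhx)-f(T^nx)|\le C|f|_\alpha\theta^{\alpha n}$ unless
$T^nx$ is within $C\theta^n$ of $\cS^{T'}$. By \eqref{eq:small}, the exceptional points have length
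at most $C\theta^n$. So $D(f\circ T^n)\le C|f|_\alpha\theta^{\alpha n}$, and iterating
Proposition~\ref{prop:contr} gives
\begin{equation}\label{eq:equi}
[f\circ T^n]\le C|f|_\alpha\lambda^n .
\end{equation}

By definition $\|\psi-\ell_{W_0}(\psi)\|\le C[\psi]$, and by Lemma~\ref{lem:cost}(c)
$|\mu_k(\psi)|\le C\|\psi\|$. These two bounds give \eqref{eq:mu} for all bounded $\psi$, with
$\mu_k$ in place of $\mu$. Taking $\psi=f\circ T^n$ we find
\[
|\mu_{n+k}(f)-\mu_n(f)|\le C|f|_\alpha\lambda^n .
\]
So $\mu_n$ converges weakly to some $\mu$, at a uniform rate. For fixed $n$, (P6) gives
$d\mu_n/d\mu_0\to1$ as $\ve\to0$. Hence $\mu\to\mu_0$.

The indicator of the open $t$-neighborhood of $\cS^{T'}$ has norm at most
$\sup_W|W|^p\min(1,Ct/|W|)\le Ct^p$. Therefore $\mu(\cS^{T'})=0$. In particular $T$ is continuous
$\mu$-almost everywhere, so $\mu$ is invariant and the stated products are almost everywhere
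continuous. Letting $k\to\infty$ proves \eqref{eq:mu}.

Put $\bar f=f-\mu(f)$. By \eqref{eq:mu}, \eqref{eq:equi} and Lemma~\ref{lem:cost}(c),
\[
\|(f_1\cdot\bar f\circ T^n)\circ T^j\|\le C|f_1|_\alpha|f|_\alpha\lambda^n\qquad(j,n\ge0).
\]
This gives \eqref{eq:decay}, and so $\mu$ is mixing. It also gives
$\ell_W(|S_n\bar f|^2)=O(n)$ for each $W\in\cW$. By Borel--Cantelli along the squares and the
boundedness of $f$, we have $S_nf/n\to\mu(f)$ almost everywhere on $W$. Let $f$ run through a
countable dense set of Lipschitz functions. The basin of $\mu$ then contains almost every point of
every unstable curve, and hence $\mu_0$-almost every point. This proves uniqueness. It also shows
that any invariant probability measure with absolutely continuous conditionals on unstable
manifolds equals $\mu$, so $\mu$ is the steady state of \cite{Ch01,CZZ}.
\end{proof}

\subsection{A region without zeros}

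\begin{proposition}\label{prop:zero}
There is a uniform $\eta>0$ with the following property. Let $f\in\cH_T$ satisfy
$|f|_\alpha\le\eta$, and put $\psi_n=e^{S_nf}$ and $z_n=\mu(\psi_n)$. Then for all $n\ge0$,
\begin{equation}\label{eq:zero}
z_n\ne0,\qquad\Big|\frac{z_{n+1}}{z_n}-1\Big|\le\frac12,\qquad
\Big|\frac{\mu_0(\psi_n)}{z_n}-1\Big|\le\frac12 .
\end{equation}
If $f$ is real, then $\frac1n\log z_n$ converges.
\end{proposition}

\begin{proof}
We have $\psi_{n+1}-\psi_n\circ T=(e^f-1)\,\psi_n\circ T$. Telescoping and using
Lemma~\ref{lem:cost}(c), \eqref{eq:mu} and the invariance of $\mu$, we get
\begin{equation}\label{eq:step}
\|\psi_{n+j}-\psi_n\circ T^j\|+|z_{n+j}-z_n|\le C\eta\|\psi_n\|\qquad(0\le j\le N).
\end{equation}

For a holonomy $h$ we have $\psi_n\circ h-\psi_n=(e^\Delta-1)\psi_n$, where
\[
\Delta=\sum_{j<n}(f\circ T^j\circ h-f\circ T^j).
\]
The $j$th term is at most $C\eta\theta^{\alpha j}$ in modulus. If $j<k$ and $V\in\cP_k(U)$, it
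oscillates by at most $C\eta\theta^{\alpha(k-j)}$ on $V\cap K$, by (P1) and Lemma~\ref{lem:rect}.
Use the first bound for $j\ge k/2$ and the second for $j<k/2$. This gives $|\Delta|_K\le C\eta$,
uniformly in $n$, and so $|e^\Delta-1|_K\le C\eta$. By \eqref{eq:cantor},
$D(\psi_n)\le C\eta\|\psi_n\|$. Proposition~\ref{prop:contr} and \eqref{eq:step} now yield
\begin{equation}\label{eq:rec}
[\psi_{n+N}]\le\gamma[\psi_n]+C\eta\|\psi_n\| .
\end{equation}

We claim that if $\eta$ is small, then for all $n$
\begin{equation}\label{eq:ind}
z_n\ne0\quad\text{and}\quad[\psi_n]\le\sqrt\eta\,|z_n| .
\end{equation}
For $n<N$ this follows from \eqref{eq:step}, since $\psi_0=1$. Suppose it holds for $n$. Then
$\|\psi_n\|\le C|z_n|$ by \eqref{eq:mu}. So $|z_{n+j}/z_n-1|\le C\eta$ for $j\le N$, and
\eqref{eq:rec} gives
\[
[\psi_{n+N}]\le(\gamma\sqrt\eta+C\eta)|z_n|
\le\frac{\gamma+C\sqrt\eta}{1-C\eta}\,\sqrt\eta\,|z_{n+N}| .
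\]
The fraction is less than $1$ for small $\eta$, which proves the claim. We have also shown that
$|z_{n+1}/z_n-1|\le C\eta$. By \eqref{eq:mu} and \eqref{eq:ind}, $\|\psi_n/z_n-1\|\le C\sqrt\eta$.
This gives \eqref{eq:zero}, and also its last inequality with $\ell_{W_0}$ in place of $\mu_0$.

Now let $f$ be real. Put $\nu_n=T^n_*(\psi_n\ell_{W_0})$ and $q_n=Z(\nu_n)/\nu_n(1)$. Then
$\nu_{n+N}=T^N_*(\psi_N\nu_n)$ has mass at least $e^{-N\eta}\nu_n(1)$. If $e^{2N\eta}\le4$,
Lemma~\ref{lem:cost}(b) shows that each $q_n$ is finite and that $q_{n+N}\le q_n/2+4C_1$. So $q_n$
is bounded, and
\[
z_{n+k}\le2\ell_{W_0}(\psi_{n+k})=2\nu_n(\psi_k)\le2Z(\nu_n)\|\psi_k\|\le Cz_nz_k .
\]
Since $z_n\ge e^{-n\eta}$, subadditivity gives a finite limit.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:GC}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) is in Proposition~\ref{prop:srb}. Write $g=\log JT$ and $\mu=\mu_\bE$.

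\smallskip\noindent\emph{Item (2).}
By (P6), on each component of $M\setminus\cS^T$,
\[
|g(x)-g(y)|\le C\min\{\ve,d(x,y)^{1/6}\}\le C\ve^{3/4}d(x,y)^{1/24}.
\]
So $|g|_\alpha\le C\ve^{3/4}$, and Proposition~\ref{prop:zero} applies to $f=ag$ throughout a disk
$|a|<R=C^{-1}\ve^{-3/4}$. Choose $\ve_1$ so that $R\ge2+a_0$. On this disk the functions
\[
e_n(a)=\frac1n\log z_n(a)=\frac1n\sum_{k<n}\log\frac{z_{k+1}(a)}{z_k(a)},
\]
with principal logarithms in the sum, are analytic and bounded by $1$. They converge for real $a$.
By Vitali's theorem they converge locally uniformly, with all derivatives, to an analytic function
$e_\bE$. By \eqref{eq:zero}, $\mu_0$ gives the same limit. Proposition~\ref{prop:transient} then
gives the symmetry. In particular $e_\bE(1)=e_\bE(0)=0$.

\smallskip\noindent\emph{Item (3).}
Put $\bar g=g-\mu(g)$. Differentiating $e_n$ at $0$ gives $e_\bE'(0)=\mu(g)$ and
$e_\bE''(0)=\sigma_\bE^2$. By \eqref{eq:decay},
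\begin{equation}\label{eq:var}
\sigma_\bE^2=\sum_{j\in\mathbb Z}\mu(\bar g\cdot\bar g\circ T^{|j|}),\qquad
\mu\big((S_n\bar g)^2\big)=n\sigma_\bE^2+O(1).
\end{equation}

Suppose $\sigma_\bE^2>0$. Then the variance of $S_ng$ is unbounded, so $g$ is not a coboundary. On
the real axis $e_\bE$ is convex, analytic and not affine, so it is strictly convex. As it vanishes
at $0$ and $1$, we get $\mu(g)=e_\bE'(0)<0$. Thus $JT^{-n}$ grows exponentially $\mu$-almost
everywhere. Since $\mu_0(JT^{-n})=1$, Borel--Cantelli shows that this happens only on a
$\mu_0$-null set. So $\mu$ is singular.

Suppose $\sigma_\bE^2=0$. Then $S_n\bar g$ is bounded in $L^2(\mu)$. As in \cite{Le}, any weak
limit point $u$ of $\frac1n\sum_{k\le n}S_k\bar g$ satisfies $\bar g=u-u\circ T$. Moreover
$|\mu(e^{itS_n\bar g})-1|\le\frac12$ for all $n$ and all small real $t$. So
$e_\bE(it)=it\mu(g)$ for these $t$, and $e_\bE$ is linear. Since $e_\bE(1)=0$, we have
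$e_\bE\equiv0$ and $\mu(g)=0$. Hence $g$ itself is a coboundary.

For the expansion, Cauchy's estimate bounds the $k$th Taylor coefficient of $e_\bE$ by $R^{-k}$.
The coefficients sum to $e_\bE(1)=0$. Therefore $e_\bE'(0)=O(R^{-2})=O(\ve^{3/2})$. This is the
stated expansion, because $\mu_0(JT)=1$ forces $\mu_0(H)=0$.

\smallskip\noindent\emph{Item (4).}
Take $\alpha$ no larger than the exponent in the hypothesis. Then $|H|_\alpha$ and
$|g/\ve|_\alpha$ are bounded, and $g/\ve-H\to0$ uniformly. We compare the series for
$\sigma_\bE^2/\ve^2$ in \eqref{eq:var} with $\sigma_H^2=\sum_j\mu_0(H\cdot H\circ T_0^{|j|})$. By
\eqref{eq:decay} for $T$ and for $T_0$, the terms of both are $O(\lambda^{|j|})$. So it suffices to
compare them for each fixed $j\ge0$.

By (P6) and Arzel\`a--Ascoli, any sequence of forces with $\ve\to0$ has a subsequence along which
$H\to H_*$ locally uniformly on $M\setminus\cS^{T_0}$. Then $H\cdot H\circ T^j$ and
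$H\cdot H\circ T_0^j$ both tend to $H_*\cdot H_*\circ T_0^j$. The convergence is bounded, and it is
locally uniform on an open set of full $\mu_0$ measure. Since $\mu\to\mu_0$ weakly, we get
$\mu(H)\to\mu_0(H_*)=0$, and both $j$th terms tend to $\mu_0(H_*\cdot H_*\circ T_0^j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GC}]
If $e_\bE\equiv0$, then $z=0$ and the ratio equals $1$. Otherwise $e_\bE$ is smooth and strictly
convex on a neighborhood of $[-a_0,1+a_0]$. By the symmetry, $z=-e_\bE'(a)$ and
$-z=-e_\bE'(1-a)$ for some $a$ in this interval. The local form of the G\"artner--Ellis theorem
\cite[Section 2.3]{DZe} gives the exponential rate $e_\bE(a)+az$ for the numerator and
$e_\bE(1-a)-(1-a)z$ for the denominator. Their difference is $z$.
\end{proof}

\appendix

\section{The Hypothesis in the Variance Expansion}\label{app}

We construct twists, with $\bF=0$, that satisfy (A1)--(A4) and for which $\sigma_\bE^2/\ve^2$ and
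$\sigma_H^2$ have different positive limits. The idea is to let $H$ oscillate on the scale by which
$T$ differs from $T_0$.

The map $\iota=\cI\circ T_0$ is an involution preserving $\mu_0$. By (P1) there is $k$ such that,
for $j\ge k$, $T^j$ at least doubles the $r$-component of unstable vectors. Let $O$ be a small disk
about a typical point, so that $\iota$ is smooth near its closure and the sets $O$, $\iota O$,
$\cI O$, $\cI\iota O$ are disjoint. We may also assume that, for small $\ve$, no point of
$O\cup\cI O$ returns to this set in fewer than $k$ steps.

\begin{lemma}\label{lem:packet}
Let $\zeta$ be smooth, real and supported in $O\cup\cI O$. As $\delta,\ve\to0$, the asymptotic
variance of $f=\zeta\cos(r/\delta)$ for $(T,\mu_\bE)$ tends to $\frac12\mu_0(\zeta^2)$.
\end{lemma}

\begin{proof}
For $1\le j<k$ we have $f\cdot f\circ T^j=0$. For $j\ge k$, expand the product of cosines and use
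the phases $r\circ T^j\pm r$ as variables on each $V\in\cP_j(W)$. By (P3), the amplitudes have
$C^{1/3}$ norm at most $C|V|/|T^jV|$. Summing the oscillatory integrals with (P3) gives
$|\int_Wf\cdot f\circ T^j\,dm|\le C\delta^{1/3}$. The same bound holds for $f$ and for
$f^2-\zeta^2/2$. All these functions are bounded, so their norms $\|\cdot\|$ are
$O(\delta^{p/3})$. By \eqref{eq:mu} and \eqref{eq:decay}, the covariance at lag $j\ge1$ is at most
$C\min(\delta^{p/3},\delta^{-2}\lambda^j)$, and the sum of these bounds tends to $0$. The
covariance at lag $0$ tends to $\frac12\mu_0(\zeta^2)$.
\end{proof}

Fix a real smooth $\chi\not\equiv0$ supported in $O$, and put $f=\chi\cos(r/\delta)$. Take a smooth
flow that preserves $\mu_0$, is supported in $O$, and has generator $\partial_r$ near the support
of $\chi$. Let $\Phi_1$ be its map at time $\pi\delta$. Define
\[
\Phi_2(r,\vf)=\big(r+\delta^2\chi\sin(r/\delta),\,\vf\big),\qquad
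\Phi=\Phi_1\Phi_2\,(\iota\Phi_2^{-1}\iota),\qquad \bG=\Phi^{-1}\cI\Phi\cI .
\]
Then $\cI\bG\cI=\bG^{-1}$, and $\bG-\mathrm{Id}$ is $O(\delta)$ in $C^1$ and bounded in $C^2$. So
(A1)--(A4) hold, with any $\alpha_0<1$ and with $\ve$ a constant multiple of $\delta$. Put
$w=\log J\Phi$. The chain rule gives $g=\log JT=w\circ\iota-w\circ T$, and the definitions give
\[
w=\delta(f-f\circ\iota)+O(\delta^2),\qquad f\circ\bG=-f+O(\delta),\qquad
f\circ\iota\circ\bG=f\circ\iota+O(\delta).
\]

Write $\sim_T$ for equality up to a $T$-coboundary and an error $O(\delta^2)$. The functions below
are $O(\delta)$, and they and the errors are bounded in $\cH_T=\cH_{T_0}$. By \eqref{eq:decay},
such an error changes the asymptotic variance by at most
$C\sum_j\min(\delta^3,\lambda^j)=o(\delta^2)$. Since $\iota=\bG\cI T=\cI T_0$, we find
\[
g\sim_T-2w\sim_T-2\delta(f+f\circ\cI),\qquad
\ve H\sim_{T_0}-w-w\circ\bG\sim_{T_0}2\delta f\circ\cI .
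\]
Lemma~\ref{lem:packet}, applied to $T$ and to $T_0$, now gives
\[
\sigma_\bE^2=(4+o(1))\,\mu_0(\chi^2)\,\delta^2,\qquad
\ve^2\sigma_H^2=(2+o(1))\,\mu_0(\chi^2)\,\delta^2 .
\]

\end{document}
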